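\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\Tro}{\operatorname{Tr}_\Omega}
\newcommand{\td}{\mathrm{d}}
\newcommand{\dbar}{{\mathchar'26\mkern-11mu\mathrm{d}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Translational symmetry in the BCS model]{A short proof of the
persistence of translational symmetry in the BCS model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deuchert, Geisinger, Hainzl and Loss proved that, for radial pair interactions
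and under a non-degeneracy condition, the minimizers of the periodic BCS
functional are translation-invariant in an interval below the critical
temperature. We give a short, self-contained proof, based on an inequality in
one real variable and on counting eigenvalues. It needs no estimate on the size
of the gap function, and it removes the assumption on the Fourier transform of
the interaction.
\end{abstract}

\maketitle

\section{Introduction}

The theory of Bardeen, Cooper and Schrieffer \cite{BCS57} explains
superconductivity and fermionic superfluidity by the formation of pairs. For a
homogeneous gas with pair interaction $V$, chemical potential $\mu$ and
temperature $T$, pairing is signalled by a non-zero solution of the gap equation
\begin{equation}\label{eq:gap}
\Delta(p)=-\int_{\R^d}\hat V(p-q)\,\frac{\tanh(E(q)/2T)}{E(q)}\,\Delta(q)\,
\frac{\td q}{(2\pi)^d},
\end{equation}
where $E(q)=\sqrt{(q^2-\mu)^2+|\Delta(q)|^2}$. This equation describes the
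critical points of the BCS free energy among translation-invariant states.
Hainzl, Hamza, Seiringer and Solovej \cite{HHSS08} showed that non-zero solutions
exist exactly below a critical temperature $T_c$, which is determined by a linear
operator $K_T+V$. We refer to \cite{HS16} for a review, and to
\cite{FHSS12,FL16,FHO26} for the relation to Ginzburg--Landau theory near $T_c$.

It is not obvious that the free energy cannot be lowered by giving up translation
invariance. For $\hat V\le0$ this was excluded in \cite{FHSS12,HS16}. Deuchert,
Geisinger, Hainzl and Loss \cite{DGHL18} excluded it for radial $V$ in two and
three dimensions, for temperatures in an interval below $T_c$, provided the ground
state of $K_{T_c}+V$ is even and has minimal degeneracy. They minimize in one
sector of angular momentum and compare the resulting state with all others by the
relative entropy inequality of \cite{HLS08,FHSS12}. The comparison succeeds if an
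operator $K_T^\Delta+V$, which depends on the sector minimizer, is nonnegative.
Most of their proof is devoted to this point. A chain of a priori estimates
\cite[Lemmas 4.4--4.6]{DGHL18} gives $\|\Delta\|_\infty\le C(T_c-T)^{1/2}$, which
yields norm resolvent convergence as $T\to T_c$, and spectral perturbation theory
is then applied.

We keep this outline and simplify both of its parts. First, the size of $\Delta$
is irrelevant. Since $K_T^\Delta\ge K_T$, the operator $K_T^\Delta+V$ has no more
nonpositive eigenvalues than $K_T+V$. Near $T_c$ the zero modes supplied by the
gap equation already exhaust this number, so there is no room for a negative
eigenvalue (Proposition~\ref{prop:positive}). This replaces the a priori
estimates and the perturbation theory. Second, the comparison of free energies
follows from a one-variable inequality and the spectral theorem, without
introducing a relative entropy (Proposition~\ref{prop:compare}). It holds for
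every gap function, self-consistent or not, and therefore also yields the gap
equation and the non-vanishing of the pair wave function. We use no result from
the BCS literature.

\section{Main Results}\label{sec:results}

The setting is that of \cite{DGHL18}, and references to that paper follow the
numbering of its arXiv version. Let $d\in\{2,3\}$, $\mu\in\R$, $T>0$ and
$\Omega=[0,1]^d$. We write
\[
\hat f(p)=\int_{\R^d}e^{-ip\cdot x}f(x)\,\td x,\qquad
\dbar p=\frac{\td p}{(2\pi)^d},\qquad k(p)=p^2-\mu,
\]
and we identify a function of $p$ with the corresponding Fourier multiplier. An
operator is periodic if it commutes with translations by $\Z^d$. Its trace per
unit volume is $\Tro A=\operatorname{Tr}[\chi_\Omega A\chi_\Omega]$. For
$A\ge0$ and a multiplier $w\ge0$ we read $\Tro[wA]$ as $\Tro[w^{1/2}Aw^{1/2}]$.

A BCS state is a periodic operator
\[
\Gamma=\begin{pmatrix}\gamma&\alpha\\ \overline\alpha&1-\overline\gamma\end{pmatrix},
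\qquad 0\le\Gamma\le1,
\]
on $L^2(\R^d)\oplus L^2(\R^d)$, where the bar denotes complex conjugation of the
kernel. Thus $\overline\alpha=\alpha^*$, that is, $\alpha(x,y)=\alpha(y,x)$. We
also write $\Gamma=(\gamma,\alpha)$. The set $\D$ of admissible states is defined
by $\Tro[(1+p^2)\gamma]<\infty$. With $s(t)=t\log t+(1-t)\log(1-t)$, the BCS
functional on $\D$ is
\[
\F(\Gamma)=\Tro[k\gamma]+\int_{\Omega\times\R^d}V(x-y)|\alpha(x,y)|^2\,\td x\,\td y
+\frac T2\Tro s(\Gamma).
\]

A translation-invariant state has kernels $\gamma(x-y)$ and $\alpha(x-y)$. It acts
in momentum space by the matrix
\[
\hat\Gamma(p)=\begin{pmatrix}\hat\gamma(p)&\hat\alpha(p)\\[2pt]
\overline{\hat\alpha(p)}&1-\hat\gamma(-p)\end{pmatrix},
\]
with $\hat\alpha$ even. For $d=2$ and $\ell\in2\Z$, let $\H_\ell$ be the space of
all $f\in H^1(\R^2)$ of the form $\hat f(p)=e^{i\ell\varphi}\sigma(p)$, where
$\varphi$ is the polar angle of $p$ and $\sigma$ is radial. For $d=3$ we consider
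only $\ell=0$, and $\H_0$ consists of the radial functions in $H^1(\R^3)$. Let
$\D_\ell$ be the convex set of translation-invariant states in $\D$ with
$\hat\gamma$ radial and $\alpha\in\H_\ell$. The restriction of $\F$ to $\D_\ell$
is, up to normalization, the functional $\F^{\mathrm{ti}}_\ell$ of \cite{DGHL18}.

The function
\[
\kappa(E)=\frac{E}{\tanh(E/2T)},\qquad \kappa(0)=2T,
\]
is strictly increasing on $[0,\infty)$. We put $K_T(p)=\kappa(|k(p)|)$ and define
$K_T+V$ on $L^2(\R^d)$ as a quadratic form with domain $H^1(\R^d)$. The critical
temperatures are
\[
T_c=\inf\{T>0\mid K_T+V\ge0\},\qquad
T_c(\ell)=\inf\{T>0\mid K_T+V\ge0\text{ on }\H_\ell\}.
\]
Let $\lambda_1(T)\le\lambda_2(T)\le\dots$ be the min-max values of $K_T+V$,
counted with multiplicity. Given $\ell_0\in2\N_0$, we set $n=1$ if $\ell_0=0$ and
$n=2$ otherwise, and
\begin{equation}\label{eq:Ttilde}
\tilde T=\inf\{T>0\mid\lambda_{n+1}(T)>0\}.
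\end{equation}

\begin{theorem}\label{thm:2d}
Let $V\in L^r(\R^2)$, $1<r\le2$, be real-valued and radial. Assume that
$T_c=T_c(\ell_0)>0$ for some $\ell_0\in2\N_0$ and that
$\dim\ker(K_{T_c}+V)\le n$. Then $\tilde T<T_c$, and the following holds for every
positive $T\in[\tilde T,T_c)$.
\begin{enumerate}
\item[(i)] The restriction of $\F$ to $\D_{\ell_0}$ has a minimizer.
\item[(ii)] Let $(\gamma_{\ell_0},\alpha_{\ell_0})$ be any such minimizer, and
write $\hat\alpha_{\pm\ell_0}(p)=e^{\pm i\ell_0\varphi}\sigma_{\ell_0}(p)$. Then
$\sigma_{\ell_0}\ne0$, and both $(\gamma_{\ell_0},\alpha_{\ell_0})$ and
$(\gamma_{\ell_0},\alpha_{-\ell_0})$ minimize $\F$ on $\D$.
\item[(iii)] If $T>\tilde T$, the minimizers of $\F$ on $\D$ are exactly the
states $(\gamma_{\ell_0},e^{i\theta}\alpha_{\pm\ell_0})$ with $\theta\in\R$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:3d}
Let $V\in L^r(\R^3)$, $3/2\le r\le2$, be real-valued and radial. Assume that
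$T_c>0$ and that zero is a simple eigenvalue of $K_{T_c}+V$. Then the conclusions
of Theorem~\ref{thm:2d} hold with $\ell_0=0$. In particular, for
$T\in(\tilde T,T_c)$ the minimizer of $\F$ is translation-invariant, radial, and
unique up to a phase.
\end{theorem}

\begin{remark}
These statements contain Theorems 1 and 2 of \cite{DGHL18}, which assume
$V\in L^2$ and, in addition, $\hat V\in L^t$ for some $t<2$ if $d=2$ and some
$t<12/7$ if $d=3$. The extension to $V\in L^{1+\eps}(\R^2)$ and
$V\in L^{3/2}(\R^3)$ was anticipated in \cite[Remarks 2.2 and 2.8]{DGHL18}. The
temperature \eqref{eq:Ttilde} is the one described in \cite[Remark 2.1]{DGHL18}.
If it vanishes, any number in $(0,T_c)$ can serve as the $\tilde T$ of that paper.
\end{remark}

\begin{remark}
The spectral hypothesis is the same as in \cite{DGHL18}. There, ``at most twice
degenerate'' is specified before Theorem 1 to mean simple if $\ell_0=0$ and double
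otherwise, and the operator acts on all of $L^2(\R^d)$; see
\cite[Proposition 4.3]{DGHL18}. In particular the ground states are even. Roos
\cite{Roos24} has pointed out that this is a genuine condition on $V$.
\end{remark}

\begin{remark}
Some ingredients of our proof are known. For self-consistent $\Delta$,
Proposition~\ref{prop:compare} plays the role of \cite[Proposition 4.2]{DGHL18}.
Lemma~\ref{lem:scalar} is a rearrangement of the scalar estimate behind the
relative entropy inequality of \cite{HLS08,FHSS12}, without its remainder term,
and we pass from numbers to operators as in the usual proof of Peierls'
inequality. Lemma~\ref{lem:sector} is the sector version of results of
\cite{HHSS08}, and the convex interpolation in its proof is taken from
\cite{BHS14,HS16}. The bound $K_T^\Delta\ge K_T$ appears in \cite{HHSS08} and in
\cite[Lemma 4.4]{DGHL18}. Our main observation is that this bound, together with a
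dimension count, already gives $K_T^\Delta+V\ge0$.
\end{remark}

\section{Preparations}\label{sec:prep}

We need the following textbook properties of potentials as in
Theorems~\ref{thm:2d} and~\ref{thm:3d}; see \cite[Sections 11.3 and 11.4]{LL01}.
For every $\eps>0$ there is a $C_\eps$ with
$\langle f,|V|f\rangle\le\eps\|\nabla f\|_2^2+C_\eps\|f\|_2^2$, so $V$ maps $H^1$
to $H^{-1}$. The form $\langle f,Vf\rangle$ is continuous along weakly convergent
sequences in $H^1$. Consequently, by Weyl's criterion, the essential spectrum of
$K_T+V$ lies in $[2T,\infty)$. Finally, $Vf\in L^1$ for $f\in H^1$, by the
inequalities of H\"older and Sobolev.

For $E\ge0$ let $t_E=(1+e^{E/T})^{-1}$ and $m(E)=Ts(t_E)+\kappa(E)\,t_E(1-t_E)$.

\begin{lemma}\label{lem:scalar}
For all $E\ge0$ and $t\in[0,1]$,
\[
Ts(t)+\kappa(E)\,t(1-t)\ge m(E),
\]
with equality if and only if $t\in\{t_E,1-t_E\}$.
\end{lemma}

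\begin{proof}
The left side is symmetric under $t\mapsto1-t$. Every $t\in(0,1/2)$ equals $t_u$
for some $u>0$, and the derivative of the left side at this point is
\[
T\log\frac{t}{1-t}+\kappa(E)(1-2t)=\tanh(u/2T)\,\bigl(\kappa(E)-\kappa(u)\bigr).
\]
This is negative for $t<t_E$ and positive for $t_E<t<1/2$.
\end{proof}

By a \emph{gap function} we mean any bounded even function $\Delta$ with
$\int|\Delta|^2(1+p^2)^{-1}\,\dbar p<\infty$. We associate with it
\begin{equation}\label{eq:GammaDelta}
E=\sqrt{k^2+|\Delta|^2},\qquad K_T^\Delta=\kappa(E),\qquad
\hat\gamma_\Delta=\frac12-\frac{k}{2K_T^\Delta},\qquad
\hat\alpha_\Delta=-\frac{\Delta}{2K_T^\Delta}.
\end{equation}
The function $K_T^\Delta$ is bounded above and below by positive multiples of
$1+p^2$. The matrix $\hat\Gamma_\Delta(p)$ with entries \eqref{eq:GammaDelta} has
the eigenvalues $\frac12\mp E/(2K_T^\Delta)$, that is, $t_E$ and $1-t_E$. Where
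$k>0$ we have
\[
\hat\gamma_\Delta=\frac12\Bigl(1-\frac kE\Bigr)+\frac kE\,t_E
\le\frac{|\Delta|^2}{4k^2}+e^{-k/T}.
\]
Hence $\Gamma_\Delta=(\gamma_\Delta,\alpha_\Delta)$ belongs to $\D$. For
$f\in H^1$ we write $q_\Delta(f)=\langle f,(K_T^\Delta+V)f\rangle$.

\begin{proposition}\label{prop:compare}
For every gap function $\Delta$ and every $\Gamma=(\gamma,\alpha)\in\D$,
\begin{equation}\label{eq:compare}
\F(\Gamma)-\F(\Gamma_\Delta)\ge\Tro\bigl[K_T^\Delta(\gamma-\gamma_\Delta)^2\bigr]
+\int_\Omega q_\Delta\bigl(\alpha(\cdot+y,y)\bigr)\,\td y-q_\Delta(\alpha_\Delta).
\end{equation}
If $\Gamma$ is translation-invariant and $\hat\gamma$ is even, equality holds if
and only if $\det\hat\Gamma=\det\hat\Gamma_\Delta$ almost everywhere.
\end{proposition}

\begin{proof}
Let $A$ be a bounded periodic operator on $L^2(\R^d)$, and let $\tau_a$ denote
translation by $a$. The average $\int_\Omega\tau_aA\tau_a^*\,\td a$ commutes with
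all translations, so it is a Fourier multiplier. We denote its symbol by
$\langle A\rangle_p$. This operation is linear and preserves positivity, and
Fourier multipliers can be pulled out of it. Since $\Tro$ is invariant under
translations,
\[
\Tro[wA]=\int w(p)\langle A\rangle_p\,\dbar p\qquad\text{for }A\ge0,\ w\ge0.
\]
The matrix $\bigl(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\bigr)$ conjugates
$\Gamma$ into $1-\overline\Gamma$, and $s(1-t)=s(t)$. The two diagonal blocks of
$s(\Gamma)\le0$ are therefore complex conjugates of each other, and
$\frac12\Tro s(\Gamma)=\int\langle s(\Gamma)_{11}\rangle_p\,\dbar p$.

For each number $E\ge0$, Lemma~\ref{lem:scalar} and the spectral theorem give
$Ts(\Gamma)+\kappa(E)\,\Gamma(1-\Gamma)\ge m(E)$. Averaging the upper left block,
we get
\begin{equation}\label{eq:pointwise}
T\langle s(\Gamma)_{11}\rangle_p
+\kappa(E)\,\langle\gamma-\gamma^2-\alpha\alpha^*\rangle_p\ge m(E).
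\end{equation}
Outside a single null set of $p$ this holds for all rational $E$, and hence for
all $E\geq0$. So we may choose $E=E(p)$ as in \eqref{eq:GammaDelta}. We abbreviate
$K=K_T^\Delta$, add $k\langle\gamma\rangle_p$ to both sides, and complete the
square using $k=K(1-2\hat\gamma_\Delta)$. The result is
\[
k\langle\gamma\rangle_p+T\langle s(\Gamma)_{11}\rangle_p
\ge m(E(p))-K\hat\gamma_\Delta^2
+K\langle(\gamma-\gamma_\Delta)^2\rangle_p+K\langle\alpha\alpha^*\rangle_p .
\]
Each term on the right is integrable, because $m(E(p))$ decays exponentially,
$\Gamma$ and $\Gamma_\Delta$ are admissible, and $\Gamma^2\le\Gamma$ implies
$\gamma^2+\alpha\alpha^*\le\gamma$. In particular, the entropy is finite. By
periodicity, the last term integrates to
$\int_\Omega\|K^{1/2}\alpha(\cdot+y,y)\|_2^2\,\td y$. Adding the interaction
energy, we obtain
\begin{equation}\label{eq:lower}
\F(\Gamma)\ge C_\Delta+\Tro\bigl[K(\gamma-\gamma_\Delta)^2\bigr]
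+\int_\Omega q_\Delta\bigl(\alpha(\cdot+y,y)\bigr)\,\td y,
\end{equation}
where $C_\Delta=\int(m(E(p))-K\hat\gamma_\Delta^2)\,\dbar p$ does not depend on
$\Gamma$.

If $\Gamma$ is translation-invariant with even $\hat\gamma$, then $\hat\Gamma(p)$
has eigenvalues $t$ and $1-t$ for some $t=t(p)$, and \eqref{eq:pointwise} is
exactly the inequality of Lemma~\ref{lem:scalar}. Equality in \eqref{eq:lower} is
then equivalent to $t(1-t)=t_E(1-t_E)$ almost everywhere, which is the stated
condition on the determinants. In particular
$\F(\Gamma_\Delta)=C_\Delta+q_\Delta(\alpha_\Delta)$, and \eqref{eq:compare}
follows.
\end{proof}

\begin{lemma}\label{lem:sector}
Let $\ell\in2\N_0$, with $\ell=0$ if $d=3$.
\begin{enumerate}
\item[(a)] The restriction of $\F$ to $\D_\ell$ has a minimizer.
\item[(b)] Every such minimizer $\Gamma=(\gamma,\alpha)$ equals $\Gamma_\Delta$
with $\Delta=2\widehat{V\alpha}$. The function $|\Delta|$ is radial, and
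$(K_T^\Delta+V)\alpha=0$.
\item[(c)] If $T<T_c(\ell)$, then $\alpha\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\D_\ell$ we have $\F=\F_0+\langle\alpha,V\alpha\rangle$, where
\[
\F_0(\Gamma)=\int\Bigl(k\hat\gamma+Ts\bigl(\tfrac12+\rho\bigr)\Bigr)\,\dbar p,
\qquad \rho=\sqrt{(\hat\gamma-\tfrac12)^2+|\hat\alpha|^2}.
\]
Since $s$ is convex and increasing on $[\frac12,1]$, the integrand is convex in
$(\hat\gamma,\hat\alpha)$. For the same reason,
\begin{equation}\label{eq:entropy}
Ts(\tfrac12+\rho)\ge Ts(\hat\gamma)\ge-b\hat\gamma-Te^{-b/T}
\qquad\text{for all }b\in\R,
\end{equation}
where the last step uses $\min_t(Ts(t)+bt)=-T\log(1+e^{-b/T})$.

(a) From $|\hat\alpha|^2\le\hat\gamma$ we get
$\langle\alpha,V\alpha\rangle\ge-\int(p^2/4+C)\hat\gamma\,\dbar p$. With
$b=p^2/2-\mu-C-1$ in \eqref{eq:entropy}, this gives
$\F(\Gamma)\ge\int(1+p^2/4)\hat\gamma\,\dbar p-C'$. A minimizing sequence
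$(\gamma_j,\alpha_j)$ is therefore bounded in $L^2\times H^1$, and we may assume
that it converges weakly. The interaction energies then converge to that of the
limit. By Mazur's lemma, suitable convex combinations of the tails of the sequence
converge almost everywhere in momentum space. The integrand of $\F_0$ is convex,
continuous, and bounded below by $-Te^{-k/T}$. Fatou's lemma thus shows that the
limit lies in $\D_\ell$ and is a minimizer.

(b) Since $V\alpha\in L^1\cap H^{-1}$ and $V$ is radial, $\Delta$ is a gap
function, equal to $e^{i\ell\varphi}$ times a radial function. Hence
$\Gamma_\Delta\in\D_\ell$. Put $\beta=\alpha-\alpha_\Delta$. By
\eqref{eq:GammaDelta} we have $K_T^\Delta\alpha_\Delta=-V\alpha$, and therefore
$q_\Delta(\alpha)-q_\Delta(\alpha_\Delta)=\langle\beta,(K_T^\Delta-V)\beta\rangle$.
So \eqref{eq:compare} reads
\[
\F(\Gamma)-\F(\Gamma_\Delta)\ge R-\langle\beta,V\beta\rangle,\qquad
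R=\int K_T^\Delta\bigl(|\hat\gamma-\hat\gamma_\Delta|^2+|\hat\beta|^2\bigr)\,\dbar p.
\]
For $0<\eps<1$, the minimality of $\Gamma$ and the convexity of $\F_0$ give
\begin{align*}
0&\le\F\bigl((1-\eps)\Gamma+\eps\Gamma_\Delta\bigr)-\F(\Gamma)\\
&\le\eps\bigl(\F(\Gamma_\Delta)-\F(\Gamma)\bigr)
-\eps(1-\eps)\langle\beta,V\beta\rangle
\le-\eps R+\eps^2\langle\beta,V\beta\rangle.
\end{align*}
Dividing by $\eps$ and letting $\eps\to0$, we find $R=0$. Thus
$\Gamma=\Gamma_\Delta$ and $K_T^\Delta\alpha=-V\alpha$.

(c) Suppose that $\alpha=0$. Let $f\in\H_\ell$ have a bounded, compactly supported
Fourier transform, and let $\Delta_\eps=-2\eps K_T\hat f$. Then
$\Gamma_{\Delta_\eps}\in\D_\ell$, and \eqref{eq:compare} gives
$q_{\Delta_\eps}(\alpha_{\Delta_\eps})\ge\F(\Gamma_{\Delta_\eps})-\F(\Gamma)\ge0$.
As $\eps\to0$, we have $K_T^{\Delta_\eps}-K_T\to0$ uniformly and
$\alpha_{\Delta_\eps}/\eps\to f$ in $H^1$. Hence $\langle f,(K_T+V)f\rangle\ge0$.
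Such $f$ are dense in $\H_\ell$, so $T\ge T_c(\ell)$.
\end{proof}

\section{Proof of Theorem \ref{thm:2d} and Theorem \ref{thm:3d}}\label{sec:proof}

We work under the assumptions of Theorem~\ref{thm:2d}. Since
$\partial_TK_T=2(u/\sinh u)^2\in(0,2]$ with $u=k/2T$, each $\lambda_j(T)$ is
continuous and nondecreasing. The operator $K_{T_c}+V$ is therefore nonnegative.
Its kernel has dimension at most $n$ and its essential spectrum lies in
$[2T_c,\infty)$, so $\lambda_{n+1}(T_c)>0$. It follows that $\tilde T<T_c$, and
that for positive $T$
\begin{equation}\label{eq:lambda}
\lambda_{n+1}(T)\ge0\ \text{ if }T\ge\tilde T,\qquad
\lambda_{n+1}(T)>0\ \text{ if }T>\tilde T.
\end{equation}

Fix a positive $T\in[\tilde T,T_c)$ and a minimizer
$(\gamma_{\ell_0},\alpha_{\ell_0})$ of $\F$ on $\D_{\ell_0}$. By
Lemma~\ref{lem:sector}, a minimizer exists, it is of the form $\Gamma_\Delta$ with
$|\Delta|$ radial, and $\alpha_{\ell_0}$ is a non-zero element of
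$\ker(K_T^\Delta+V)$. The reflection $x_2\mapsto-x_2$ commutes with
$K_T^\Delta+V$ and maps $\alpha_{\ell_0}$ to $\alpha_{-\ell_0}$. Thus
\[
Z=\operatorname{span}\{\alpha_{\ell_0},\alpha_{-\ell_0}\}
\]
is an $n$-dimensional subspace of this kernel.

\begin{proposition}\label{prop:positive}
We have $K_T^\Delta+V\ge0$. If $T>\tilde T$, then $q_\Delta(f)=0$ only for
$f\in Z$.
\end{proposition}

\begin{proof}
We have $K_T^\Delta\ge K_T$, with strict inequality where $\Delta\ne0$. By
\eqref{eq:GammaDelta}, the Fourier transform of any $z\in Z$ vanishes where
$\Delta=0$. Hence
\begin{equation}\label{eq:negative}
\langle z,(K_T+V)z\rangle=-\langle z,(K_T^\Delta-K_T)z\rangle<0
\qquad\text{for }z\in Z\setminus\{0\}.
\end{equation}
In particular $\lambda_1(T),\dots,\lambda_n(T)$ are negative eigenvalues. Let $M$
consist of the functions in $H^1$ that are $L^2$-orthogonal to the corresponding
$n$ eigenfunctions. On $M$ we have $K_T+V\ge\lambda_{n+1}(T)\ge0$, so
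$Z\cap M=\{0\}$ by \eqref{eq:negative}. Since $M$ has codimension $n$, every
$f\in H^1$ can be written as $f=z+g$ with $z\in Z$ and $g\in M$. As $z$ is a zero
mode of $K_T^\Delta+V$,
\[
q_\Delta(f)=q_\Delta(g)\ge\langle g,(K_T+V)g\rangle\ge\lambda_{n+1}(T)\|g\|_2^2 .
\]
Both claims now follow from \eqref{eq:lambda}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2d}]
Part (i) and $\sigma_{\ell_0}\neq0$ were established above. Since
$q_\Delta(\alpha_\Delta)=0$, Propositions~\ref{prop:compare}
and~\ref{prop:positive} give, for all $\Gamma=(\gamma,\alpha)\in\D$,
\begin{equation}\label{eq:final}
\F(\Gamma)-\F(\Gamma_\Delta)\ge\Tro\bigl[K_T^\Delta(\gamma-\gamma_\Delta)^2\bigr]
+\int_\Omega q_\Delta\bigl(\alpha(\cdot+y,y)\bigr)\,\td y\ge0 .
\end{equation}
Thus $\Gamma_\Delta$ minimizes $\F$. Reflecting this state or multiplying its pair
wave function by a phase does not change $\F$. So all the states
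$(\gamma_{\ell_0},e^{i\theta}\alpha_{\pm\ell_0})$ are minimizers, which proves
(ii).

Now let $T>\tilde T$, and let $\Gamma$ be any minimizer. Both inequalities in
\eqref{eq:final} are then equalities. Hence $\gamma=\gamma_\Delta$, and the
function $a(x,y)=\alpha(x+y,y)$ satisfies $a(\cdot,y)\in Z$ for almost every $y$.
We claim that $a$ does not depend on $y$. The elements of $Z$ are even and the
kernel $\alpha$ is symmetric, so almost everywhere
\[
a(x,y)=\alpha(y,x+y)=a(-x,x+y)=a(x,x+y).
\]
The Fourier coefficients of the periodic function $a(x,\cdot)$ therefore satisfy
$a_j(x)=e^{2\pi ij\cdot x}a_j(x)$ for $j\in\Z^d$. For $j\ne0$ this forces $a_j=0$
almost everywhere, which proves the claim.

Thus $\Gamma$ is translation-invariant, and
$\alpha=c_+\alpha_{\ell_0}+c_-\alpha_{-\ell_0}$ with constants $c_\pm$, where we
take $c_-=0$ if $\ell_0=0$. The equality statement of
Proposition~\ref{prop:compare} and $\gamma=\gamma_\Delta$ imply
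$|\hat\alpha|=|\sigma_{\ell_0}|$. Since $\sigma_{\ell_0}$ is radial and non-zero,
\[
|c_+|^2+|c_-|^2+2\operatorname{Re}\bigl(c_+\overline{c_-}\,e^{2i\ell_0\varphi}\bigr)=1
\qquad\text{for all }\varphi .
\]
So one of $c_\pm$ vanishes and the other has modulus one. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3d}]
The kernel of $K_{T_c}+V$ is a one-dimensional representation of $SO(3)$, so it is
spanned by a radial function $f$. For $T<T_c$ we have $K_T<K_{T_c}$ pointwise, and
hence $\langle f,(K_T+V)f\rangle<0$. Therefore $T_c(0)=T_c$. The argument above
now applies without change, with $\ell_0=0$ and $n=1$.
\end{proof}

\end{document}
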